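\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.05in]{geometry}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator*{\essinf}{ess\,inf}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Dissipation Enhancement and Quenching]
{Dissipation Enhancement and Quenching \\ by Periodic Flows in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

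\begin{abstract}
We determine which space-time periodic incompressible flows on
$\bbR^n\times\bbT^m$ enhance dissipation, that is, make all integrable
solutions of the advection-diffusion equation small in an arbitrarily short
time when the flow amplitude is large. This settles a problem posed by
Zlato\v s, who treated steady flows in two dimensions. The only obstruction is
a region that carries an $H^1$ first integral and on which the inviscid cell
equation is solvable. We prove that the flows without this obstruction are also
exactly those that quench every ignition reaction. For all other flows we find
the limiting decay rate and show that it is the critical reaction rate for
quenching.
\end{abstract}

\maketitle

\section{Introduction and Examples} \label{S1}

This paper is about the ability of a strong periodic flow to disperse heat in
an unbounded domain. We consider the advection-diffusion equation
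\begin{equation} \label{1.1}
\phi_t+Au(At,x)\cdot\nabla\phi=\Delta\phi,\qquad \phi(0,x)=\phi_0(x),
\end{equation}
and its reactive version
\begin{equation} \label{1.2}
T_t+Au(At,x)\cdot\nabla T=\Delta T+f(T),\qquad T(0,x)=T_0(x)\in[0,1],
\end{equation}
on $D\equiv\bbR^n\times\bbT^m$, where $n\ge1$, $m\ge0$, $\bbT=\bbR/\bbZ$, and
$A\gg1$. We put $d\equiv n+m$, denote by $x'$ and $u'$ the first $n$ components
of $x$ and $u$, and write $P^A_t\phi_0$ for the solution of \eqref{1.1}.

The flow $u$ is Lipschitz, incompressible, and 1-periodic in $t$ and in each
$x_i$ (other periods require only changes of notation). Steady flows are
included, and no symmetry or mean-zero condition is imposed. The function $f$ is
an {\it ignition reaction}: it is Lipschitz on $[0,1]$, vanishes on
$[0,\theta_0]\cup\{1\}$ for some $\theta_0\in(0,1)$, and is positive elsewhere.

Following \cite{Z2}, we call $u$ {\it dissipation-enhancing} if
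$\|P^A_t\phi_0\|_\infty\to0$ as $A\to\infty$ for all $t>0$ and all
$\phi_0\in L^p(D)$, $1\le p<\infty$. We call $u$ {\it quenching} for $f$ if for
each compactly supported $T_0$ and all large enough $A$, the solution of
\eqref{1.2} satisfies $\|T(t,\cdot)\|_\infty\to0$ as $t\to\infty$. If this holds
for every ignition reaction, $u$ is {\it strongly quenching}.

On a compact manifold, the flows that make solutions relax to their mean
arbitrarily fast are those without non-constant $H^1$ eigenfunctions. This was
proved by Constantin, Kiselev, Ryzhik, and Zlato\v s \cite{CKRZ} and extended to
time-periodic flows in \cite{KSZ}. On $\bbR^2$ and $\bbR\times\bbT$, Zlato\v s
\cite{Z2} showed that a steady periodic flow is dissipation-enhancing if and
only if
\begin{itemize}
\item[(P)] no bounded open set is invariant under $u$, and each $H^1$
eigenfunction of $u\cdot\nabla$ on the cell of periodicity is a first integral.
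\end{itemize}
For higher dimensions and for time-periodic flows he obtained a sufficient
condition \cite[Theorem 9.1]{Z2}. The characterization in dimensions $d\ge3$,
even for steady flows, is stated as an open problem in \cite[Section 9]{Z2}. We
solve it here for all $d$, for steady and time-periodic flows alike.

Let $M\equiv\bbT\times\bbT^d$ be the space-time cell and let
$\calL\equiv\partial_t+u\cdot\nabla$, with $\nabla$ always the spatial gradient.
Given $0\le w\in H^1(M)$, we say that a measurable function
$\chi:\{w>0\}\to\bbR^n$ is {\it $w$-regular} if $we^{ik\cdot\chi}\in H^1(M)$ for
each $k\in\bbR^n$. Such $\chi$ has first derivatives on $\{w>0\}$, and they lie
in $L^2(w^2\,dtdx)$ (Lemma \ref{L.2.1}). When $w\equiv1$, this notion reduces to
$\chi\in H^1(M)$. We call $w\not\equiv0$ a {\it core} of $u$ if there are a
velocity $v\in\bbR^n$ and a $w$-regular $\chi$ such that
\begin{equation} \label{1.3}
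\calL w=0\quad\text{on } M,\qquad\qquad \calL\chi=u'-v\quad\text{on }\{w>0\}.
\end{equation}
Finally, with $\inf\emptyset=\infty$, we let
\begin{equation} \label{1.4}
\lambda(u)\equiv\inf\left\{\frac{\int_M|\nabla w|^2}{\int_Mw^2}\;\bigg|\;
w\text{ is a core of }u\right\}.
\end{equation}

\begin{theorem} \label{T.1.1}
Let $u$ be a Lipschitz incompressible space-time periodic flow on
$D=\bbR^n\times\bbT^m$. The following are equivalent.
\begin{enumerate}
\item[(i)] $u$ is dissipation-enhancing.
\item[(ii)] There are $t>0$ and $q\in[1,\infty]$ such that
$\|P^A_t\phi_0\|_q\to0$ as $A\to\infty$ for each $\phi_0\in C_c^\infty(D)$.
\item[(iii)] $\|P^A_t\|_{L^p\to L^q}\to0$ as $A\to\infty$ for all $t>0$ and
$1\le p<q\le\infty$.
\item[(iv)] $u$ is strongly quenching.
\item[(v)] $u$ has no core.
\item[(vi)] For at least one $k\in\bbR^n$, the equation
\begin{equation} \label{1.5}
\calL g+i(k\cdot u')g=i\omega g
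\end{equation}
has no solution $(\omega,g)\in\bbR\times H^1(M)$ with $g\not\equiv0$.
\end{enumerate}
\end{theorem}

The number $\lambda(u)$ measures exactly how far a flow is from having these
properties.

\begin{theorem} \label{T.1.2}
Let $u$ be as in Theorem \ref{T.1.1}. For each $t>0$,
\begin{equation} \label{1.6}
\sup_{\|\phi_0\|_2=1}\liminf_{A\to\infty}\|P^A_t\phi_0\|_2
=\sup_{\|\phi_0\|_2=1}\limsup_{A\to\infty}\|P^A_t\phi_0\|_2=e^{-\lambda(u)t}.
\end{equation}
Moreover, the following hold.
\begin{enumerate}
\item[(i)] If $\mu>\lambda(u)$, then there are $0<a<b<1$ and a compactly
supported $T_0$ such that $\inf_t\|T(t,\cdot)\|_\infty>0$ for each $A\ge1$ and
each ignition reaction satisfying $f(s)\ge\mu s$ on $[a,b]$.
\item[(ii)] $u$ is quenching for each ignition reaction with
$\|f(s)/s\|_\infty<\lambda(u)$.
\end{enumerate}
\end{theorem}

\noindent{\it Remarks.}
1. The reaction in Theorem \ref{T.1.2}(i) can be chosen with
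$\|f(s)/s\|_\infty=\mu$, so the constant in (ii) is optimal for every flow.
\smallskip

2. If $u$ is steady, then \eqref{1.4} is unchanged when $w$ and $\chi$ are
required to be independent of $t$ (Lemma \ref{L.2.2}). So \eqref{1.3} becomes
$u\cdot\nabla w=0$ and $u\cdot\nabla\chi=u'-v$.
\smallskip

3. If constants are the only $H^1$ solutions of $\calL w=0$, then $\lambda(u)=0$
when $\calL\chi=u'-\int_Mu'$ has an $H^1(M)$ solution, and $\lambda(u)=\infty$
otherwise.
\smallskip

4. A core yields two $H^1$ eigenfunctions of $\calL$ on $M$, namely $w$ and
$we^{2\pi i(x_1-\chi_1)}$, and they cannot both be constant in $x$. This recovers
the sufficient condition of \cite[Theorem 9.1]{Z2}, which is the absence of
non-constant $H^1$ eigenfunctions.
\smallskip

5. We obtain no rate of convergence in $A$. Also, as with the criterion of
\cite{CKRZ}, deciding (v) for a particular chaotic flow may be hard.
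\smallskip

The following consequence is easy to apply. By the ergodic theorem, almost every
trajectory $\dot x=u(t,x)$ has a {\it mean velocity}
$\lim_{t\to\infty}x'(t)/t$.

\begin{corollary} \label{C.1.3}
If $w$ is a core with velocity $v$, then the trajectory through almost every
point of $\{w>0\}$ has mean velocity $v$. In particular, if no single mean
velocity is shared by a set of trajectories of positive measure, then $u$ is
dissipation-enhancing and strongly quenching.
\end{corollary}

The meaning of \eqref{1.3} is that $x'-\chi-vt$ is conserved along the
trajectories in $\{w>0\}$. So these trajectories travel together, and a
diffusing particle can remain among them at an exponential cost that does not
depend on $A$. Our theorems say that there is no other way for heat to avoid
being dispersed.

Our criterion localizes the one in Zlato\v s' paper \cite{Z1} on front speed-up by
symmetric cellular flows in two dimensions. That paper's main idea is a dichotomy for the
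short-time displacement of a diffusing particle, in which the reaction plays no
role. The bounded alternative is matched there with $H^1$-solvability of
$u\cdot\nabla\chi=u_1$, which is \eqref{1.3} with $w\equiv1$ and $v=0$. Each
alternative is then turned into a statement about quenching by estimates that
are uniform in the flow. The dichotomy in \cite{Z1} rests on reflection
symmetry, which we do not have. We prove one for the Fourier transform of the
displacement instead (Lemma \ref{L.2.2}), using the fact that products of
solutions of \eqref{1.5} solve an equation of the same form.

Some other ingredients have precedents. The purely measurable counterpart of
Lemma \ref{L.2.2} is a theorem of Moore and Schmidt \cite{MS} on cocycles. Lemma
\ref{L.4.1} is a quantitative version of the results of \cite{CKRZ,KSZ}; see
also \cite{BHN,FHPS} for variational formulas for limits of eigenvalues, and
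\cite{BCG} for the use of invariant measures. The logarithmic functional in
Section \ref{S3} goes back to Nash \cite{N}. Quenching by shear and cellular
flows was studied in \cite{CKR,KZ,FKR,Z1}. It is shown in \cite{Z2} that
dissipation-enhancing flows are strongly quenching, and non-quenching results in
two dimensions are given there. Later work on enhanced dissipation, such as
\cite{FI,CG,ELM}, has concentrated on rates for particular classes of flows. To
our knowledge, Theorem \ref{T.1.2} is new even for steady planar flows.

We now give two examples. The second shows that (P) is neither necessary nor
sufficient in three dimensions.

\begin{example} \label{E.1.4} {\bf Shear flows.}
Let $u=(\alpha(y),0,\dots,0)$, where $x=(x_1,y)$ and $\alpha$ is a function on
$\bbT^{d-1}$. For $S\subseteq\bbT^{d-1}$, let $\lambda_1(S)$ be the infimum of
$\|\nabla w\|_2^2/\|w\|_2^2$ over non-zero $w\in H^1(\bbT^{d-1})$ that vanish
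a.e.\ outside $S$. Then
\[
\lambda(u)=\inf_{c\in\bbR}\lambda_1(\{\alpha=c\}).
\]
Indeed, if $w$ is admissible for $\{\alpha=c\}$, then $|w|$ is a core with
$\chi=0$ and $v=ce_1$. Conversely, a core vanishes outside $\{\alpha=v_1\}$ by
Corollary \ref{C.1.3}, and taking its $L^2$ norm in $(t,x_1)$ does not increase
the quotient. When $d=2$, this is the dependence on plateaus of $\alpha$ known
from \cite{CKR,KZ}. For $d\ge3$, compare \cite{CG}.
\end{example}

\begin{example} \label{E.1.5} {\bf Failure of the planar criterion.}
The flow $u=(\sin2\pi x_2,0,1)$ on $\bbR^3$ has the smooth eigenfunction
$e^{2\pi ix_3}$, which is not a first integral. So (P) fails, but $u$ is
dissipation-enhancing by Corollary \ref{C.1.3}.

For the opposite direction, recall that points in $\bbT^2$ have zero capacity.
We can therefore choose inductively open discs $B_j\subset\bbT^2$, $j\ge1$, with
disjoint closures and dense union, and functions $\zeta_j\ge\one_{B_j}$ with
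$\|\zeta_j\|_{H^1}\le2^{-j-1}$. Let $\alpha\in C^\infty(\bbT^2)$ vanish outside
$\bigcup_jB_j$, and let it be positive and strictly radially decreasing in each
$B_j$. The shear flow with profile $\alpha$ has a dense set of unbounded
trajectories, so it has no bounded invariant open set. The sets $\{\alpha=c\}$,
$c\neq0$, are null, so a Fourier expansion in $x_1$ shows that each
eigenfunction is a first integral. Thus (P) holds. However,
$(1-\sum_j\zeta_j)_+$ is a core, and the flow is neither dissipation-enhancing
nor strongly quenching.
\end{example}

Section \ref{S2} contains the dichotomy and two auxiliary lemmas. Lower bounds
on solutions are proved in Section \ref{S3}. Upper bounds are proved in Section
\ref{S4}, where we also complete the proofs of the results above.

\section{Some Preliminaries} \label{S2}

We identify functions on $M$ with periodic functions on $\bbR\times D$, and
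$k\in\bbR^n$ with $(k,0)\in\bbR^d$. The symbol $\partial$ stands for any first
derivative in $t$ or $x$. We will often use {\it locality}: two $H^1_\loc$
functions have the same derivatives a.e.\ on the set where they coincide.

Let $\Theta_r$ be the flow of the vector field $(1,u)$ on $\bbR\times D$ or on
$M$. It preserves measure and is bi-Lipschitz, locally uniformly in $r$. If
$g\in H^1_\loc$, then $\frac d{dr}g\circ\Theta_r=(\calL g)\circ\Theta_r$. When
$\calL g=0$, we always choose a representative of $g$ that is constant along
trajectories.

\begin{lemma} \label{L.2.1}
If $\chi$ is $w$-regular, then there is a unique function $\partial\chi$ on
$\{w>0\}$ such that $w\,\partial\chi\in L^2(M;\bbR^n)$ and
\begin{equation} \label{2.1}
\partial(we^{ik\cdot\chi})=e^{ik\cdot\chi}(\partial w+ik\cdot w\,\partial\chi)
\qquad\text{for all } k\in\bbR^n.
\end{equation}
\end{lemma}

\begin{proof}
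Let $g_k\equiv we^{ik\cdot\chi}$, and let
$a_k\equiv e^{-ik\cdot\chi}\partial g_k-\partial w$ on $\{w>0\}$ and
$a_k\equiv0$ elsewhere. Differentiating $g_kg_l=wg_{k+l}$ in $W^{1,1}$ gives
$a_{k+l}=a_k+a_l$. The map $k\mapsto g_k$ is continuous into $L^2$ and takes
values in $H^1$, so it is Borel into $H^1$. Hence $k\mapsto a_k\in L^2$ is Borel
and additive, and therefore linear. Since $|g_k|=w$, each $a_k$ is purely
imaginary. This and locality on $\{w=0\}$ prove \eqref{2.1}.
\end{proof}

If $w\equiv1$, then the functions $N\sin(\chi_i/N)$ have derivatives bounded in
$L^2$ by \eqref{2.1}, and they converge a.e.\ to $\chi_i$ as $N\to\infty$. So
$\chi\in H^1(M)$ by the Poincar\'e inequality, as claimed in the introduction.

By \eqref{2.1}, the equations \eqref{1.3} hold if and only if
$\calL g_k=ik\cdot(u'-v)g_k$ for all $k$, where $g_k=we^{ik\cdot\chi}$. This is
the same as
\begin{equation} \label{2.2}
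g_k\circ\Theta_r=e^{ik\cdot b_r}g_k\quad\text{a.e.\ for all $k$ and $r$},
\qquad\text{where}\quad b_r\equiv\int_0^r(u'-v)\circ\Theta_s\,ds.
\end{equation}
In particular, $\min\{w,N\}$ is a core whenever $w$ is, so bounded cores suffice
in \eqref{1.4}.

Given a core, we define $\xi\equiv x'-\chi-vt$ on $\{w>0\}\subseteq\bbR\times D$.
Then $\calL\xi=0$, and $w\,\partial\xi$ is periodic and belongs to $L^2(M)$. Let
$h(s)=\int e^{ik\cdot s}d\nu(k)$ with $\int(1+|k|)\,d|\nu|<\infty$. Integrating
\eqref{2.1} in $k$ shows that $wh(\xi)\in H^1_\loc(\bbR\times D)$ and
\begin{equation} \label{2.3}
\partial\big(wh(\xi)\big)=h(\xi)\,\partial w+\nabla h(\xi)\cdot w\,\partial\xi.
\end{equation}

Next, fix $t$ and let $X_s$ solve $dX_s=\sqrt2\,dB_s-Au(A(t-s),X_s)\,ds$ with
$X_0=x$, so that $P^A_t\phi_0(x)=\bbE\,\phi_0(X_t)$. For functions $g$ on
$\bbT^d$ we let
\begin{equation} \label{2.4}
P^{A,k}_tg(x)\equiv e^{-ik\cdot x}P^A_t(e^{ik\cdot x}g)(x)
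=\bbE\big(e^{ik\cdot(X_t-x)}g(X_t)\big).
\end{equation}
This is the solution operator of \eqref{1.1} on $\bbT^d$ with $\nabla$ replaced
by $\nabla_k\equiv\nabla+ik$, and $P^{A,k}_t1$ is the characteristic function of
the displacement. We will see in Lemma \ref{L.4.1} that its size for large $A$
is controlled by
\[
\sigma(k)\equiv\inf\left\{\frac{\int_M|\nabla_kg|^2}{\int_M|g|^2}\;\bigg|\;
0\not\equiv g\in H^1(M)\text{ solves \eqref{1.5} for some }\omega\in\bbR\right\}.
\]
Here is the dichotomy on which the paper is based.

\begin{lemma} \label{L.2.2}
We have $\essinf_k\sigma(k)=\lambda(u)$, and exactly one of the following holds.
\begin{enumerate}
\item[(i)] $u$ has a core, and $\sigma(k)<\infty$ for every $k$.
\item[(ii)] $u$ has no core, and $\sigma(k)=\infty$ for almost every $k$.
\end{enumerate}
If $u$ is steady, then $t$-independent $w$ and $\chi$ suffice in \eqref{1.4}.
\end{lemma}

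\begin{proof}
If $w$ is a core, then $g\equiv we^{-ik\cdot\chi}$ solves \eqref{1.5} with
$\omega=k\cdot v$, and \eqref{2.1} gives
$|\nabla_kg|^2\le|\nabla w|^2+|k|^2|w\nabla\xi|^2$. So $\sigma$ is finite
everywhere and $\essinf\sigma\le\lambda(u)$.

Assume now that $\{\sigma<\mu\}$ is not a null set, where $\mu<\infty$. We will
construct cores whose quotients in \eqref{1.4} converge to a number not
exceeding $\mu$, and which do not depend on $t$ if $u$ is steady. This proves
all the claims.
\smallskip

{\it Step 1: the eigenvalue is an affine function of $k$.}
Let $\calG_N$ be the set of triples $(k,\omega,g)$ satisfying \eqref{1.5} and
\[
|k|\le N,\qquad|\omega|\le N,\qquad\|g\|_{L^2(M)}=1,\qquad
\|\nabla_kg\|_{L^2(M)}^2\le\mu.
\]
These $g$ are bounded in $H^1(M)$ because \eqref{1.5} controls $\partial_tg$.
Hence $\calG_N$ is compact in $\bbR^n\times\bbR\times L^2(M)$. We fix $N$ such
that the projection of $\calG_N$ to $\bbR^n$ has positive measure.

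If $g$ solves \eqref{1.5}, then $\calL|g|=0$, so the bounded function
$\tilde g\equiv g/\max\{1,|g|\}\in H^1(M)$ solves \eqref{1.5} as well. The
expression
\[
I(g_1,g_2,g_3,g_4)\equiv\int_M\tilde g_1\tilde g_2\overline{\tilde g_3\tilde g_4}
\]
is continuous on $L^2(M)^4$ and is positive when $g_1=\dots=g_4\not\equiv0$. We
can therefore cover $\calG_N$ by finitely many compact subsets such that
$I\ne0$ for any four elements of the same subset. One of them, $\calK$, has a
projection $E\subset\bbR^n$ of positive measure.

Take four elements $(k_j,\omega_j,g_j)\in\calK$ with $k_1+k_2=k_3+k_4$. The
integrand $F$ of $I$ then satisfies
$\calL F=i(\omega_1+\omega_2-\omega_3-\omega_4)F$. Since $\int_M\calL F=0$ and
$I\ne0$, we obtain
\begin{equation} \label{2.5}
\omega_1+\omega_2=\omega_3+\omega_4.
\end{equation}
It follows that on $\calK$, $\omega$ is a function of $k\in E$, and that
$\gamma(k_1-k_3)\equiv\omega(k_1)-\omega(k_3)$ is a well-defined bounded function
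on $E-E$. By continuity of translations in $L^1$, there is $\delta>0$ such that
whenever $|h_1|,|h_2|<\delta$, some $k\in E$ has $k+h_1\in E$ and
$k+h_1+h_2\in E$. Thus $\gamma(h_1+h_2)=\gamma(h_1)+\gamma(h_2)$ for such
$h_1,h_2$. A bounded locally additive function is linear, so there is
$v\in\bbR^n$ with $\gamma(h)=h\cdot v$ for $|h|<\delta$. After replacing $E$ by a
compact subset of positive measure and diameter less than $\delta$, we have for
some $\omega_0\in\bbR$,
\begin{equation} \label{2.6}
\omega(k)=\omega_0+k\cdot v\qquad\text{on }E.
\end{equation}

{\it Step 2: a wave packet that does not disperse.}
A continuous surjection of compact metric spaces has a Borel right inverse
\cite{KRN}. So there is a Borel map $k\mapsto g^k$ on $E$ with
$(k,\omega(k),g^k)\in\calK$. For $s\in\bbR^n$ let
\[
\Psi_0(t,x;s)\equiv\int_Eg^k(t,x)e^{ik\cdot s}\,dk.
\]
Plancherel's theorem gives $0\not\equiv\Psi_0\in H^1(M\times\bbR^n)$, while
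\eqref{1.5} and \eqref{2.6} give
$\calL\Psi_0+(u'-v)\cdot\nabla_s\Psi_0=i\omega_0\Psi_0$. Let
$\Psi\equiv|\Psi_0|$ in general, and $\Psi\equiv(\int_0^1|\Psi_0|^2dt)^{1/2}$ if
$u$ is steady. In both cases $\Psi\in H^1(M\times\bbR^n)$ and
$\calL\Psi+(u'-v)\cdot\nabla_s\Psi=0$. Hence for each $r$,
\begin{equation} \label{2.7}
\Psi(\Theta_r(t,x);s)=\Psi(t,x;s-b_r(t,x))\qquad\text{a.e.}
\end{equation}
We regard $\Psi$ as an $H^1$ map from $M$ to the real Hilbert space
$H\equiv L^2(\bbR^n)$, and let $w_\infty\equiv\|\Psi\|_H$. Then
$w_\infty^2=(2\pi)^n\int_E|g^k|^2dk$, averaged in $t$ in the steady case. The
identity $\nabla|g|^2=2\,\mathrm{Re}(\bar g\nabla_kg)$ and the Cauchy--Schwarz
inequality now give
\begin{equation} \label{2.8}
\int_M|\nabla w_\infty|^2\le(2\pi)^n\int_E\|\nabla_kg^k\|_2^2\,dk
\le\mu\int_Mw_\infty^2.
\end{equation}

{\it Step 3: the center of the packet solves the cell equation.}
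Since $\Psi^2$ need not have a first moment in $s$, we use a robust center. Fix
$R>0$. For $\varphi\in H\setminus\{0\}$ and $i=1,\dots,n$, let
$c_i=c_i(\varphi)$ be the unique solution of
\[
\int_{\bbR^n}\arctan\Big(\frac{s_i-c_i}R\Big)\varphi(s)^2\,ds=0,
\qquad\text{and let}\qquad
\kappa_i\equiv\frac1{\|\varphi\|^2}\int_{\bbR^n}
\frac{\varphi(s)^2\,ds}{1+(s_i-c_i)^2/R^2}.
\]
The derivative of the first integral in $c_i$ is $-\kappa_i\|\varphi\|^2/R$. By
the implicit function theorem, $c_i$ and $\kappa_i$ are $C^1$ on
$H\setminus\{0\}$, and
\[
\|dc_i\|\le\frac{\pi R}{\kappa_i\|\varphi\|},\qquad
\|d\kappa_i\|\le\frac4{\|\varphi\|}+\frac{\kappa_i}R\|dc_i\|
\le\frac{4+\pi}{\|\varphi\|}.
\]
In the second estimate we used that $q(s)=(1+s^2)^{-1}$ satisfies $|q'|\le q$.
Define
\[
G_R(\varphi)\equiv\|\varphi\|\prod_{i=1}^n\min\{1,2\kappa_i(\varphi)\},\qquad
G_R(0)\equiv0.
\]
Then $G_R$ is Lipschitz on $H$ with a constant independent of $R$. Moreover
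$G_R\|dc_i\|\le2\pi R$, so $G_Re^{ik\cdot c}$ is Lipschitz on $H$ for each $k$.
Translating $\varphi$ by $b\in\bbR^n$ leaves $G_R$ unchanged and adds $b$ to
$c=(c_1,\dots,c_n)$.

Let $w_R\equiv G_R(\Psi)$ and $\chi_R\equiv c(\Psi)$. A Lipschitz function of an
$H^1$ map is in $H^1$, so $\chi_R$ is $w_R$-regular and
$|\nabla w_R|\le C\|\nabla\Psi\|_H$ with $C$ independent of $R$. By \eqref{2.7},
the pair $(w_R,\chi_R)$ satisfies \eqref{2.2}. Thus $w_R$ is a core.

For fixed $\varphi\neq0$ we have $c_i/R\to0$ and $\kappa_i\to1$ as $R\to\infty$.
So at a.e.\ point of $M$, $w_R=w_\infty$ for all large $R$. Locality and
dominated convergence give $w_R\to w_\infty$ and
$\nabla w_R\to\nabla w_\infty$ in $L^2(M)$, and \eqref{2.8} finishes the proof.
\end{proof}

The last lemma of this section is Nash's estimate \cite{N}, whose independence
of the flow was also exploited in \cite{FKR,CKRZ,Z1,Z2}. We write $P^A_{t,s}$
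for the evolution by \eqref{1.1} from time $s$ to time $t$.

\begin{lemma} \label{L.2.3}
On $\bbR^n\times\bbT^m$, with $n=0$ allowed, there is $C=C(d)$ such that
\[
\|P^A_{t,s}\|_{L^1\to L^2}+\|P^A_{t,s}\|_{L^2\to L^\infty}
\le C\max\{(t-s)^{-d/4},(t-s)^{-n/4}\}.
\]
\end{lemma}

\begin{proof}
Let $s=0$ and $\|\phi_0\|_1=1$. Splitting the Fourier transform at frequency
$1/r$ gives $\|\phi\|_2^2\le r^2\|\nabla\phi\|_2^2+C\max\{r^{-d},r^{-n}\}$. Since
$\frac d{dt}\|\phi\|_2^2=-2\|\nabla\phi\|_2^2$, the choice $r^2=2t/d$ yields
$\frac d{dt}(t^d\|\phi\|_2^2)\le Ct^{d-1}\max\{t^{-d/2},t^{-n/2}\}$. This bounds
the first norm. The second is bounded by duality, the adjoint equation being of
the same type.
\end{proof}

\section{Proof of Theorems \ref{T.1.1} and \ref{T.1.2}: Part I} \label{S3}

Throughout this section we assume $\lambda(u)<\mu<\infty$. We first turn a core
into a localized solution of the transport equation on $D$, and then use it as a
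test function. For the result on quenching we need its support to be connected
in a suitable sense, which is the content of \eqref{3.2}.

\begin{lemma} \label{L.3.1}
There is a bounded $\psi\ge0$ on $\bbR\times D$, belonging to $H^1(I\times D)$
for each bounded interval $I$, such that $\calL\psi=0$, $\|\psi(t)\|_2=1$, and
the following hold.
\begin{enumerate}
\item[(i)] There are $\mu_0<\mu$ and $C_0$ such that for all $t_1<t_2$,
\begin{equation} \label{3.1}
\int_{t_1}^{t_2}\|\nabla\psi(t)\|_2^2\,dt\le\mu_0(t_2-t_1)+C_0.
\end{equation}
\item[(ii)] For each $\delta>0$ there is $C_\delta$ such that for all $t$ and
all Lipschitz $Z:D\to[-1,1]$,
\begin{equation} \label{3.2}
\int_D\psi(t)^2|Z-\bar Z|^2\le\delta+C_\delta\int_D\psi(t)^2|\nabla Z|^2,
\qquad\text{where}\quad\bar Z\equiv\int_D\psi(t)^2Z.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Take a bounded core $w$ with $\int_M|\nabla w|^2<\mu\int_Mw^2$ and lift it to
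$\bbR\times D$. Call a measurable set $S\subseteq\{w>0\}$ a {\it piece} if
$w\one_S\in H^1_\loc(\bbR\times D)$. Null sets are disregarded. By locality,
$\partial(w\one_S)=\one_S\partial w$. It follows that pieces form a
$\sigma$-algebra on $\{w>0\}$, and that $\calL(w\one_S)=0$ for each piece.

This $\sigma$-algebra is purely atomic. Indeed, consider the finite measure
$d\nu=w^2e^{-|t|-|x'|}dtdx$. On a non-atomic part of positive measure there
would be a sequence of functions $r_j$ with values $\pm1$ (extended by 0),
measurable with respect to pieces and orthogonal in $L^2(\nu)$. The functions
$wr_j$ would be bounded in $H^1_\loc$. A subsequence of $r_j$ would then
converge a.e., and so in $L^2(\nu)$, which is impossible.

Translations by $\bbZ\times\bbZ^n$ permute the atoms. Hence the images of atoms
in $M$ form a countable partition of $\{w>0\}\subseteq M$, and we can choose an
atom $U$ whose image $V$ satisfies
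\begin{equation} \label{3.3}
\int_V|\nabla w|^2<\mu\int_Vw^2.
\end{equation}
Let $\Lambda\subseteq\bbZ\times\bbZ^n$ be the stabilizer of $U$, and let
$\Lambda_0\equiv\{j\in\bbZ^n\,|\,(0,j)\in\Lambda\}$. Distinct translates of $U$
are disjoint, so the projection $U/\Lambda\to V$ is a measure-preserving
bijection. Let $U_t$ be the time slices of $U$. Since $\calL(w\one_U)=0$, the
integral $\int_{U_t/\Lambda_0}w^2$ is a positive constant. As $\int_Vw^2<\infty$,
this constant is finite and $\Lambda\ne\{0\}\times\Lambda_0$. Therefore
$\Lambda$ is generated by $\{0\}\times\Lambda_0$ and some $(p,j_0)$ with $p\ge1$.
We multiply $w$ by a constant so that $\int_{U_t/\Lambda_0}w^2=1$, and then
$\int_Vw^2=p$.

Let $\Pi$ be the orthogonal projection of $\bbR^n$ onto the span $Y$ of
$\Lambda_0$. Given $\eps>0$, choose a Schwartz function $h>0$ on $Y$ with
\begin{equation} \label{3.4}
\sum_{j\in\Lambda_0}h(s+j)^2=1,\qquad\sum_{j\in\Lambda_0}|\nabla h(s+j)|^2\le\eps
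\qquad\text{for all }s\in Y.
\end{equation}
By Poisson summation, a multiple of $h_0(\cdot/R)$ will do, where $h_0>0$ is a
Schwartz function with compactly supported Fourier transform and $R$ is large.
If $Y=\{0\}$, we take $h\equiv1$. For $a\in Y$ define
\[
\psi^a\equiv w\,\one_U\,h(\Pi\xi-a),\qquad\psi\equiv\psi^0.
\]
If $g\in H^1_\loc$ and $0\le g\le Cw$, then $g\one_U=\min\{g,Cw\one_U\}$ is in
$H^1_\loc$, with derivatives $\one_U\partial g$. This and \eqref{2.3} show that
$\psi^a\in H^1_\loc$ and $\calL\psi^a=0$.

We have $\xi(t,x+j)=\xi(t,x)+j$, while $w$, $\nabla w$, and $w\nabla\xi$ are
periodic. We sum over $j\in\Lambda_0$ and use \eqref{2.3} and \eqref{3.4}. The
cross terms drop out because $\sum_j(h\nabla h)(s+j)=0$, and we obtain
\[
\|\psi^a(t)\|_2=1,\qquad
\|\nabla\psi^a(t)\|_2^2\le\int_{U_t/\Lambda_0}
\big(|\nabla w|^2+\eps|w\nabla\xi|^2\big).
\]
The last integral is $p$-periodic in $t$, with mean
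$\frac1p\int_V(|\nabla w|^2+\eps|w\nabla\xi|^2)$. By \eqref{3.3}, this mean is
less than $\mu$ if $\eps$ is small. This proves (i).

Suppose that (ii) fails for some $\delta$. Then there are $t_l$ and $Z_l$ for
which the left side of \eqref{3.2} is at least $\delta$, while
$\int\psi(t_l)^2|\nabla Z_l|^2\to0$. A translation by an element of $\Lambda$
preserves $w\one_U$ and adds a constant to $\xi$. After such translations we may
assume that $t_l\in[0,p]$ and that $\psi$ is replaced by $\psi^{a_l}$, with $a_l$
in a fixed fundamental domain of $\Lambda_0$. Passing to a subsequence, we have
$a_l\to a$. Extend $Z_l$ from the time $t_l$ to $\bbR\times D$ so that it is
constant along trajectories. Since the flow is bi-Lipschitz and $u$ is bounded,
$\psi^{a_l}\partial Z_l\to0$ in $L^2_\loc(\bbR\times D)$.

Let $0\le\zeta\in C_c^\infty(\bbR^n)$ equal 1 near 0, and let
$w_N\equiv w\one_U\zeta(\xi/N)$. By \eqref{2.3}, $w_N\to w\one_U$ in $H^1_\loc$.
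Since $h>0$, we have $w_N\le C_N\psi^{a_l}$ for all $l$, and so
$w_N\partial Z_l\to0$ in $L^2_\loc$ for each $N$. In particular, $w_NZ_l$ is
bounded in $H^1_\loc$, and a diagonal subsequence of $Z_l$ converges a.e.\ on
$U$ to some $Z$. For each $q\in C^1(\bbR)$, letting $l\to\infty$ gives
$\partial(w_Nq(Z))=q(Z)\partial w_N$. We next let $N\to\infty$, and then let $q$
converge boundedly and pointwise to $\one_{(c,\infty)}$. This shows that
$U\cap\{Z>c\}$ is a piece for each $c$. But $U$ is an atom, so $Z$ is constant.

Finally, $(\psi^{a_l})^2\to(\psi^a)^2$ in $L^1((0,1)\times D)$, because the
convergence is pointwise and the integrals are equal. Hence
$\int_0^1\int_D(\psi^{a_l})^2|Z_l-Z|^2\to0$. On the other hand, the inner
integral does not depend on $t$, and at $t=t_l$ it is at least $\delta$ because
$Z$ is a constant. This contradiction proves (ii).
\end{proof}

Let $\psi_A(t,x)\equiv\psi(At,x)$. Let $T$ solve \eqref{1.2}, or let $T$ be a
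bounded non-negative solution of \eqref{1.1} and $f\equiv0$. For $\eps>0$ put
\[
\ell\equiv\log(T+\eps),\qquad J(t)\equiv\int_D\psi_A(t)^2\ell(t).
\]
By parabolic regularity, $\ell_t$, $\nabla\ell$, and $\nabla^2\ell$ are bounded
on $[t_1,t_2]\times D$ when $0<t_1<t_2$, and
\[
\ell_t+Au(At,x)\cdot\nabla\ell=\Delta\ell+|\nabla\ell|^2+\frac{f(T)}{T+\eps}.
\]
Since $\psi_A$ is transported by the same flow, $J$ is continuous on
$[0,\infty)$ and locally absolutely continuous on $(0,\infty)$, and the
advection term does not contribute to $J'$. We integrate by parts and use
$2|\psi_A\nabla\psi_A\cdot\nabla\ell|\le(1-\eta)\psi_A^2|\nabla\ell|^2
+(1-\eta)^{-1}|\nabla\psi_A|^2$. For each $\eta\in[0,1)$ and a.e.\ $t$ this gives
\begin{equation} \label{3.5}
J'\ge\eta\int_D\psi_A^2|\nabla\ell|^2+\int_D\psi_A^2\frac{f(T)}{T+\eps}
-\frac{\|\nabla\psi_A\|_2^2}{1-\eta}.
\end{equation}
Note that \eqref{3.1} holds for $\psi_A$ with $C_0/A$ in place of $C_0$.

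\begin{lemma} \label{L.3.2}
For all $t,A>0$ we have $\|P^A_t\psi(0)\|_2\ge e^{-\mu_0t-C_0/A}$.
\end{lemma}

\begin{proof}
Let $\phi(t)\equiv P^A_t\psi(0)$. The integral $\int\psi_A^2\log(\psi_A+\eps)$
does not depend on $t$ and equals $J(0)$. So \eqref{3.5} with $\eta=0$ and
$f\equiv0$, together with Jensen's inequality, gives
\[
\log\int_D\psi_A^2\,\frac{\phi+\eps}{\psi_A+\eps}
\ge\int_D\psi_A^2\log\frac{\phi+\eps}{\psi_A+\eps}\ge-\mu_0t-\frac{C_0}A.
\]
The integrand on the left is at most $\psi_A\phi+\psi_A^2$ and converges to
$\psi_A\phi$ as $\eps\to0$. The claim follows from $\|\psi_A(t)\|_2=1$.
\end{proof}

\begin{lemma} \label{L.3.3}
There are $\eps\in(0,1)$ and a compactly supported $T_0$ with the following
property. If $A\ge1$ and $f(s)\ge\mu s$ on $[\eps^{3/4},\eps^{1/4}]$, then the
solution of \eqref{1.2} satisfies $\|T(t,\cdot)\|_\infty\ge\eps^{1/2}-\eps$ for
all $t\ge0$.
\end{lemma}

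\begin{proof}
Fix $\eta\in(0,1)$ with $\mu_0\le(1-\eta)^3\mu$, and let $\delta\equiv\eta/100$.
The number $\eps$ will be small depending only on $\mu$, $\eta$, $C_0$, and
$C_\delta$. Put $L\equiv|\log\eps|$ and $Z\equiv\ell/L\in[-1,1]$, so that
$\bar Z=J/L$ in the notation of \eqref{3.2}.

Consider a time $t>0$ at which $J/L\in[-\frac58,-\frac38]$, and let $B$ be the
set where $T\notin[\eps^{3/4},\eps^{1/4}]$. On $B$ we have either
$Z\le-\frac34+\frac{\log2}L$ or $Z\ge-\frac14$. So $|Z-\bar Z|\ge\frac1{10}$ on
$B$ if $\eps$ is small, and \eqref{3.2} yields
\[
\int_B\psi_A^2\le\eta+\frac{100\,C_\delta}{L^2}\int_D\psi_A^2|\nabla\ell|^2.
\]
Outside $B$ we have $f(T)/(T+\eps)\ge\mu/(1+\eps^{1/4})\ge(1-\eta)\mu$. If also
$100\mu C_\delta\le\eta L^2$, then \eqref{3.5} shows that for a.e.\ such $t$,
\[
J'\ge(1-\eta)^2\mu-\frac{\|\nabla\psi_A\|_2^2}{1-\eta}.
\]
By \eqref{3.1} and the choice of $\eta$, the function $J$ therefore drops by at
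most $C_0/(1-\eta)$ over any time interval on which
$J/L\in[-\frac58,-\frac38]$. We take $\eps$ so small that $C_0/(1-\eta)<L/8$.

Let $T_0\equiv\one_{\{|x'|\le R\}}$, with $R$ such that
$\int_{|x'|>R}\psi(0)^2\le\frac38$. Then $J(0)\ge-\frac38L$, and continuity of
$J$ gives $J(t)>-\frac12L$ for all $t$. Hence
$\|T(t,\cdot)\|_\infty+\eps\ge e^{-L/2}=\eps^{1/2}$.
\end{proof}

\section{Proof of Theorems \ref{T.1.1} and \ref{T.1.2}: Part II} \label{S4}

We now prove the matching upper bounds. We first estimate the operators
\eqref{2.4} for a fixed $k$, and then integrate in $k$ with the help of Lemma
\ref{L.2.2}.

\begin{lemma} \label{L.4.1}
For each $k\in\bbR^n$ and $\tau>0$,
\[
\limsup_{A\to\infty}\|P^{A,k}_\tau\|_{L^2(\bbT^d)\to L^2(\bbT^d)}
\le e^{-\sigma(k)\tau}.
\]
\end{lemma}

\begin{proof}
Assume that the norm exceeds $e^{-\mu\tau}$ along a sequence $A\to\infty$, with
$\mu<\infty$. We need to show that $\sigma(k)\le\mu$. After rescaling time, we
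have solutions $g=g^A$ of $g_t+u\cdot\nabla_kg=A^{-1}\nabla_k^2g$ on $\bbT^d$
with $\|g(0)\|_2=1$ and $\|g(A\tau)\|_2\ge e^{-\mu\tau}$. Let
$h\equiv g/\|g\|_2$. Since
$\frac d{dt}\log\|g\|_2=-A^{-1}\|\nabla_kh\|_2^2$, we have
\begin{equation} \label{4.1}
\int_0^{A\tau}\|\nabla_kh\|_2^2\,dt\le\mu A\tau,\qquad
h_t+u\cdot\nabla_kh=\frac1A\big(\nabla_k^2h+\|\nabla_kh\|_2^2\,h\big).
\end{equation}
Let $N\equiv\lfloor A\tau\rfloor$ and define operators $K_A\ge0$ of trace one by
\[
\langle K_Aa,a\rangle\equiv\frac1N\sum_{j=0}^{N-1}|\langle h(j),a\rangle|^2.
\]
Along a subsequence, $K_A$ converges in the weak operator topology to some
$K\ge0$.

Let $W_t$ be the solution operator of $a_t+u\cdot\nabla_ka=0$. It is unitary on
$L^2(\bbT^d)$. Since $u$ is Lipschitz, $W_t$ and $W_t^*$ are bounded on
$H^1(\bbT^d)$ uniformly in $t\in[0,1]$. If $a\in H^1(\bbT^d)$, then the transport
terms cancel in $\frac d{dt}\langle h(j+t),W_ta\rangle$. So for $t\in[0,1]$,
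\[
|\langle h(j+t),W_ta\rangle-\langle h(j),a\rangle|
\le\frac{C_a}A\int_j^{j+1}\big(1+\|\nabla_kh\|_2^2\big)\,ds.
\]
By \eqref{4.1}, the average of the right side over $j<N$ is $O(1/A)$. Therefore
\begin{equation} \label{4.2}
\frac1N\sum_{j=0}^{N-1}|\langle h(j+t),W_ta\rangle|^2\to\langle Ka,a\rangle
\qquad\text{for }t\in[0,1]\text{ and }a\in H^1(\bbT^d).
\end{equation}
For $t=1$, the left side is $\langle K_AW_1a,W_1a\rangle+O(1/N)$. Thus $K$
commutes with $W_1$.

Let $\{\varphi_l\}$ be the Fourier basis, and let $\nu_l\to\infty$ be the
corresponding eigenvalues of $-\nabla_k^2$. The numbers
$r^A_l\equiv\frac1N\int_0^N|\langle h(t),\varphi_l\rangle|^2dt$ satisfy
$\sum_lr^A_l=1$ and $\sum_l\nu_lr^A_l\le\mu A\tau/N$. By \eqref{4.2} with
$a=W_t^*\varphi_l$ and bounded convergence,
\[
r^A_l\to r_l\equiv\int_0^1\langle KW_t^*\varphi_l,W_t^*\varphi_l\rangle\,dt.
\]
Since $\nu_l\to\infty$, we obtain $\sum_lr_l=1$ and $\sum_l\nu_lr_l\le\mu$. In
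particular, $K$ has trace one. Its eigenspaces for positive eigenvalues are
finite-dimensional and invariant under $W_1$. Hence
$K=\sum_ip_i\langle\cdot,a_i\rangle a_i$, where $p_i>0$, $\sum_ip_i=1$, and the
$a_i$ are orthonormal eigenfunctions of $W_1$. Then
\[
\sum_ip_i\int_0^1\|\nabla_kW_ta_i\|_2^2\,dt=\sum_l\nu_lr_l\le\mu,
\]
so one of these integrals is at most $\mu$. If $W_1a_i=e^{-i\omega}a_i$ for this
index, then $e^{i\omega t}W_ta_i$ is 1-periodic in $t$ and solves \eqref{1.5}.
It lies in $H^1(M)$ because the equation controls its time derivative. This
proves $\sigma(k)\le\mu$.
\end{proof}

\begin{lemma} \label{L.4.2}
Let $0\le\mu<\infty$ and $\mu\le\lambda(u)$. There is $C=C(d)$ such that for
$t>0$, $\phi_0\in L^2(D)$, and $\delta\equiv\min\{1,t/4\}$,
\begin{align}
\limsup_{A\to\infty}\|P^A_t\phi_0\|_2&\le e^{-\mu t}\|\phi_0\|_2,\label{4.3}\\
\limsup_{A\to\infty}\|P^A_t\|_{L^1\to L^\infty}
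&\le C\delta^{-d/2}e^{-\mu(t-3\delta)}.\label{4.4}
\end{align}
\end{lemma}

\begin{proof}
We use the Bloch transform
$\hat\phi_k(x)\equiv\sum_{j\in\bbZ^n}e^{-ik\cdot(x+j)}\phi(x+j)$, which turns
$P^A_t$ into $P^{A,k}_t$. With $Q\equiv[-\pi,\pi]^n$, it satisfies
\[
\phi(x)=\int_Qe^{ik\cdot x}\hat\phi_k(x)\,\frac{dk}{|Q|},\qquad
\|\phi\|_2^2=\int_Q\|\hat\phi_k\|_{L^2(\bbT^d)}^2\frac{dk}{|Q|},\qquad
\|\hat\phi_k\|_{L^1(\bbT^d)}\le\|\phi\|_1.
\]
Lemma \ref{L.2.2} gives $\sigma(k)\ge\mu$ for a.e.\ $k$, and each $P^{A,k}_t$ is
a contraction on $L^2$. So \eqref{4.3} follows from Lemma \ref{L.4.1} and Fatou's
lemma.

For large $A$ there is $s\in[\delta,2\delta]$ with $As\in\bbZ$. We split the
evolution at the times $s$ and $t-\delta$. By \eqref{2.4},
$|P^{A,k}_tg|\le P^{A,0}_t|g|$, and the same holds on any time interval. So
Lemma \ref{L.2.3} on $\bbT^d$ applies to the first and last factors. The middle
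factor equals $P^{A,k}_{t-\delta-s}$ by periodicity, and
$t-\delta-s\ge t-3\delta$. Hence
\[
\|P^A_t\|_{L^1\to L^\infty}
\le\int_Q\|P^{A,k}_t\|_{L^1\to L^\infty}\frac{dk}{|Q|}
\le C\delta^{-d/2}\int_Q\|P^{A,k}_{t-3\delta}\|_{L^2\to L^2}\frac{dk}{|Q|},
\]
and \eqref{4.4} follows in the same way as \eqref{4.3}.
\end{proof}

We can now put the two parts together.

\begin{proof}[Proof of Theorem \ref{T.1.2}]
Lemma \ref{L.3.2} with $\mu\downarrow\lambda(u)$ (when $\lambda(u)<\infty$) and
\eqref{4.3} with $\mu\uparrow\lambda(u)$ give \eqref{1.6}. Part (i) is Lemma
\ref{L.3.3}.

To prove (ii), let $\mu_1\equiv\|f(s)/s\|_\infty$ and fix
$\mu\in(\mu_1,\lambda(u))$. The comparison principle gives
$T(t)\le e^{\mu_1t}P^A_tT_0$. By \eqref{4.4}, for $t_0\ge4$ we have
\[
\limsup_{A\to\infty}\|T(t_0,\cdot)\|_\infty
\le Ce^{3\mu}e^{(\mu_1-\mu)t_0}\|T_0\|_1,
\]
which is less than $\theta_0$ if $t_0$ is large. For all large $A$, the maximum
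principle then keeps $T$ below $\theta_0$ after the time $t_0$. From that time
on $T$ solves \eqref{1.1}, and it tends to 0 uniformly by Lemma \ref{L.2.3}
because $n\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.1.1}]
Statement (v) means that $\lambda(u)=\infty$. It is equivalent to (vi) by Lemma
\ref{L.2.2}, and to (iv) by Theorem \ref{T.1.2}(i) and (ii).

If (v) holds, then \eqref{4.4} holds for every $\mu$, so
$\|P^A_t\|_{L^1\to L^\infty}\to0$. Since $P^A_t$ is a contraction on each $L^r$,
the Riesz--Thorin theorem gives
$\|P^A_t\|_{L^p\to L^q}\le\|P^A_t\|_{L^1\to L^\infty}^{1/p-1/q}$, and (iii)
follows. Clearly (iii) implies (i), and (i) implies (ii).

Finally, assume (ii). Interpolation with the uniform $L^1$ or $L^\infty$ bound
gives $\|P^A_t\phi_0\|_2\to0$ for $\phi_0\in C_c^\infty(D)$, and by density for
all $\phi_0\in L^2(D)$. Now \eqref{1.6} forces $\lambda(u)=\infty$, which is (v).
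\end{proof}

\begin{proof}[Proof of Corollary \ref{C.1.3}]
We apply \eqref{2.2} with all $k\in\mathbb{Q}^n$ and $r\in\mathbb{N}$. It shows
that a.e.\ on the invariant set $\{w>0\}\subseteq M$, we have
$b_r=\chi\circ\Theta_r-\chi$ for all $r\in\mathbb{N}$. By the Poincar\'e
recurrence theorem, at almost every point the right side is bounded along a
sequence $r\to\infty$. Since $b_r/r$ converges a.e.\ to the mean velocity minus
$v$, the mean velocity equals $v$. The second claim now follows from Theorem
\ref{T.1.1}.
\end{proof}

\end{document}
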